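\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{mathptmx}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\opt}{\mathsf{opt}}
\newcommand{\algo}{\mathsf{algo}}

\title{Slowest-Fit for $\ell_q$-norms on Related Machines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In online load balancing on {\em related} machines, each arriving job must be placed on one of several machines of different speeds, and the aim is to keep a norm of the machine loads small. Im, Kell, Panigrahi, and Shadloo (STOC 2018) proved that a constant competitive ratio is achievable for every $\ell_q$-norm. Their proof restructures the machines, solves a convex relaxation by continuous gradient descent, and rounds the solution online. We give a short combinatorial proof that needs none of these steps.
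\begin{itemize}
\item {\em Scalar scheduling.} A variant of the classical slowest-fit rule is $8.38$-competitive for every $q$. The complete proof takes about a page.
\item {\em Vector scheduling.} The same method recovers the upper bounds of Im {\em et al.} for $d$-dimensional jobs. It gives a ratio of $O(\log d)$ for every $q$, and the optimal ratio of $O(\log d/\log\log d)$ for $q\ge \log_2 d$, including makespan. We also give a short proof of their lower bounds for dimension-dependent speeds.
\end{itemize}
The main idea is to run slowest-fit with all guesses of the optimum open at once, and to bound the volume of the jobs that each guess turns away.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Online load balancing goes back to Graham's analysis of list scheduling~\cite{Graham66}. On {\em related} machines, a job's processing time is its size divided by the speed of its machine. For makespan, Aspnes {\em et al.}~\cite{AAFPW97} gave the simple $8$-competitive {\em slowest-fit} algorithm: guess the optimum, give each machine a capacity proportional to its speed and to the guess, put each job on the slowest machine with room, and double the guess when no machine has room.

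The other $\ell_q$-norms were settled two decades later by Im, Kell, Panigrahi, and Shadloo~\cite{IKPS18}, who obtained a competitive ratio independent of $q$ and of the number of machines. They pointed out an obstacle to using slowest-fit: the optimal value of the norm does not say how much load any one machine should get. Their proof therefore takes a longer route. It replaces the machines by a smoothed instance and runs gradient descent on a strengthened fractional objective. The result is compared with the optimum through three auxiliary solutions and an exchange argument, and is then rounded online. We know of no other proof of their theorem.

\smallskip
We show that slowest-fit does work, after two changes. First, capacities are made proportional to $s^{q/(q-1)}$, where $s$ is the speed. Second, no guess is ever abandoned. Each machine has a separate bin for every power of two, called a {\em level}, and a job goes to the lowest level that has room for it. Thus a single huge job does not raise the capacities seen by later small jobs.

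The classical analysis says that slowest-fit rejects nothing when its guess is large enough. We use the same argument to say something about {\em every} guess: the volume rejected is at most the volume that the optimal schedule puts on machines exceeding the guess (Lemma~\ref{lem:key}). Integrating this inequality over all guesses proves the theorem.

\medskip
\noindent
{\bf Preliminaries and Results:}
There are $m$ machines with known speeds $s_1\ge\dots\ge s_m>0$. Jobs arrive one at a time, and job $j$, of size $p_j$, must be assigned at once and for good. Jobs of size zero can go anywhere, so we ignore them. If machine $i$ receives total size, or {\em volume}, $V_i$, then its {\em load} is $\Lambda_i=V_i/s_i$. The objective is the $q$-norm $\|\Lambda\|_q$ for a given $q\in[1,\infty]$. We write $\algo$ and $\opt$ for the objective values of the algorithm and of an optimal offline schedule. The main result is the following form of \cite[Theorem 2]{IKPS18}. (All comparisons with that paper refer to its arXiv version.)

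\begin{theorem}
\label{thm:scalar}
(Sections~\ref{sec:levels} and~\ref{sec:scalar}) For every $q\in[1,\infty]$, there is a deterministic $8.38$-competitive algorithm for minimizing the $q$-norm on related machines. More precisely, its ratio is at most $(q\,8^{q-1})^{1/q}$ for finite $q$, and at most $8$ for $q=\infty$.
\end{theorem}

In {\em vector scheduling}, $p_j$ is a non-negative vector with $d$ dimensions, and adds load $p_j(k)/s_i(k)$ in dimension $k$ when placed on machine $i$. The objective is $\max_k\|\Lambda(k)\|_q$, where $\Lambda(k)$ is the vector of machine loads in dimension $k$. Speeds are {\em homogeneous} if $s_i(k)=s_i$ for all $k$, and {\em heterogeneous} if they are arbitrary. The next two theorems cover the remaining results, Theorems 1 and 3, of~\cite{IKPS18}. Asymptotic expressions in $d$ are to be read as constants for small $d$.

\begin{theorem}
\label{thm:makespan}
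For vector scheduling with the makespan objective ($q=\infty$):
\begin{enumerate}
\setlength{\itemsep}{0pt}
\item (Section~\ref{sec:makespan}) Homogeneous speeds admit a deterministic $O(\log d/\log\log d)$-competitive algorithm.
\item (Section~\ref{sec:hetero}) With heterogeneous speeds and $d\ge3$, every deterministic algorithm has ratio $\Omega(\log m)$.
\end{enumerate}
\end{theorem}

\begin{theorem}
\label{thm:vector}
For vector scheduling with $1\le q<\infty$:
\begin{enumerate}
\setlength{\itemsep}{0pt}
\item (Section~\ref{sec:vector}) Homogeneous speeds admit a deterministic $O(\log d)$-competitive algorithm. For $q\ge\log_2 d$, the ratio is $O(\log d/\log\log d)$.
\item (Section~\ref{sec:hetero}) With heterogeneous speeds and $d\ge3$, every deterministic algorithm has ratio $\Omega(\min\{\log m,\ q+\log d\})$.
\end{enumerate}
\end{theorem}

The upper bound proved for finite $q$ in \cite{IKPS18} is $O(\log^3 d/\log\log d)$. The lower bounds there are written as $\Omega(\log d+\log m)$ and $\Omega(\log d+q)$. They are established on instances with $d=O(m)$ and, for the second, $q\le\log m$. In that range they follow from the bounds above. Our $O(\log d/\log\log d)$ ratios are optimal, because identical machines already force $\Omega((\log d/\log\log d)^{1-1/q})$~\cite{IKKP15}. This last remark is the only place where we rely on a result that we do not prove.

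\medskip
\noindent
{\bf Related Work.}
For scalar jobs and $q$-norms, the optimal ratio is constant on identical machines~\cite{AAS01} and $\Theta(q)$ on unrelated machines~\cite{AAGKKV95}. For makespan on related machines, the constant of \cite{AAFPW97} was improved by Berman, Charikar, and Karpinski~\cite{BCK00}; see also the recent work of Chen and Xiao~\cite{CX26}. Wang, Xu, and Zhang~\cite{WXZ24} study truthful mechanisms for $q$-norms on related machines, with ratios that grow with $m$. Chen, Im, and Sirri~\cite{CIS26} give a norm-independent reduction from related machines to a fractional problem. They obtain an $O(\sqrt{\log m})$ ratio for all monotone symmetric norms, and show that no constant ratio is possible in that generality. Vector scheduling on identical and unrelated machines was resolved in~\cite{IKKP15}.

Our proof of Theorem~\ref{thm:scalar} has two borrowed ingredients. The weights $s^{q/(q-1)}$ are the ``processing power'' of \cite{IKPS18}, and the use of a maximal prefix of well-filled machines comes from~\cite{AAFPW97}. Comparing two schedules at every threshold is in the spirit of approximate majorization~\cite{GMP05}, and online packing has served as a subroutine for load balancing in~\cite{KMPS25}. The tools borrowed for vector scheduling are credited where they appear.

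\medskip
\noindent
{\bf Roadmap.}
Section~\ref{sec:levels} expresses the objective in terms of weights and levels. Section~\ref{sec:scalar} gives the scalar algorithm and finishes the proof of Theorem~\ref{thm:scalar}. The rest of the paper concerns vector jobs, with homogeneous speeds in Sections~\ref{sec:makespan} and~\ref{sec:vector}, and heterogeneous speeds in Section~\ref{sec:hetero}.

\section{Weights and Levels}
\label{sec:levels}

For $q=1$ it is optimal to put every job on the fastest machine, so let $1<q<\infty$. The {\em weight} of machine $i$ is $w_i:=s_i^{q/(q-1)}$, and its {\em height} in a schedule is $V_i/w_i$. Note that $w_1\ge\dots\ge w_m$. We write $p(S)$ for the total size of a set of jobs, and $w(F)$ for the total weight of a set of machines.

Fix an optimal schedule, and let $h_j$ be the height, in that schedule, of the machine that holds job $j$. Since $\Lambda_i^q=V_i\,(V_i/w_i)^{q-1}$ in any schedule,
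\begin{equation}
\label{eq:opt}
\opt^q=\sum_j p_j\,h_j^{q-1}.
\end{equation}

A {\em level} is a number $t=2^z$ with $z\in\mathbb{Z}$. Our algorithms give each job $j$ a level $t_j$ as well as a machine. The first lemma bounds the cost by the levels, and the second compares the levels with the optimal heights.

\begin{lemma}
\label{lem:stack}
Suppose that, for every machine $i$ and level $t$, the jobs of level $t$ on $i$ have total size at most $c\,t\,w_i$. Then $\|\Lambda\|_q^q\le q\sum_j p_j\,(2c\,t_j)^{q-1}$.
\end{lemma}
\begin{proof}
Add up the jobs on machine $i$ in non-decreasing order of level. Just after job $j$ is added, the running sum is at most $c\,w_i(t_j+t_j/2+\cdots)=2c\,t_jw_i$. So job $j$ raises the $q$th power of the running sum by at most $q\,p_j(2c\,t_jw_i)^{q-1}$. These increments total $V_i^q=w_i^{q-1}\Lambda_i^q$. Divide by $w_i^{q-1}$ and sum over $i$.
\end{proof}

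\begin{lemma}
\label{lem:tail}
Suppose that $p(\{j:t_j>t\})\le K\,p(\{j:h_j>t\})$ for every level $t$. Then $\sum_j p_j\,t_j^{q-1}\le K\sum_j p_j\,(2h_j)^{q-1}$.
\end{lemma}
\begin{proof}
For any real $x>0$, the hypothesis for the level $t\in(x/2,x]$ gives $p(\{j:t_j>x\})\le K\,p(\{j:2h_j>x\})$. Multiply by $(q-1)x^{q-2}$ and integrate over $x>0$.
\end{proof}

\section{Scalar Scheduling: Minimizing $q$-norms}
\label{sec:scalar}

\noindent
{\bf Algorithm.}
For every level $t$, machine $i$ has a bin of capacity $2t\,w_i$.
\begin{quote}
When job $j$ arrives, let $t_j$ be the lowest level at which some bin has room for it. Among the bins of that level with room, use the one on the slowest machine (the largest index).
\end{quote}
The level $t_j$ exists, because all sufficiently low bins are smaller than $p_j$ and all sufficiently high bins have room.

\medskip
\noindent
{\bf Analysis.}
We need only one property of this rule.

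\begin{lemma}
\label{lem:key}
For every level $t$, we have $p(\{j:t_j>t\})\le p(\{j:h_j>t\})$.
\end{lemma}
\begin{proof}
Let $R=\{j:t_j>t\}$ and $H=\{j:h_j>t\}$. Let $F=\{1,\dots,f\}$ be the longest prefix of machines, possibly empty, whose level-$t$ bins all end up at least half full. Let $A$ be the set of jobs in these bins. Then $A$ is disjoint from $R$, and $p(A)\ge t\,w(F)$.

We claim that the optimal schedule puts every job $j\in(A\cup R)\setminus H$ on a machine of $F$. This is trivial if $f=m$. Otherwise, the algorithm prefers the level-$t$ bin of machine $f+1$ to the bin that it used for $j$, so $j$ did not fit there. That bin is always less than half full, and hence $p_j>t\,w_{f+1}$. On any machine outside $F$, job $j$ alone would therefore create a height above $t$. As $j\notin H$, the claim follows.

So the optimal schedule fits all of $(A\cup R)\setminus H$ on machines of $F$ of height at most $t$. Consequently,
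\[
p(A)+p(R)\;\le\; t\,w(F)+p(H)\;\le\; p(A)+p(H).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scalar}]
For $1<q<\infty$, apply Lemma~\ref{lem:stack} with $c=2$, then Lemma~\ref{lem:tail} with $K=1$, and then \eqref{eq:opt}:
\[
\algo^q\;\le\; q\sum_j p_j(4t_j)^{q-1}\;\le\; q\sum_j p_j(8h_j)^{q-1}\;=\;q\,8^{q-1}\,\opt^q .
\]
The ratio $8(q/8)^{1/q}$ is largest at $q=8e$, where it equals $8e^{1/(8e)}<8.38$.

For $q=\infty$, run the algorithm with $w_i=s_i$, so that heights are loads. Lemma~\ref{lem:key}, whose proof does not involve $q$, shows that no job goes above the level $t\in[\opt,2\,\opt)$. Every load is then at most $2(t+t/2+\cdots)<8\,\opt$.
\end{proof}

\section{Vector Scheduling: Minimizing Makespan}
\label{sec:makespan}

We turn to vector jobs and homogeneous speeds. The algorithm of this section is defined for every $q\in(1,\infty]$, with the same weights as before ($w_i=s_i$ for makespan). The volume $V_i$ is now a vector, the height of machine $i$ is $\|V_i\|_\infty/w_i$, and $h_j$ is again the height of job $j$'s machine in a fixed optimal schedule. The {\em mass} of a set $S$ of jobs is $\mu(S):=\sum_{j\in S}\|p_j\|_1$.

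Bins will now belong to blocks of machines, so we need a way to spread a bin's jobs over its block. We use the identical-machines algorithm of \cite{IKKP15}, a derandomized random assignment followed by greedy placement of the overflow. Here is a short proof that also allows unequal weights.

\begin{lemma}
\label{lem:spread}
Let $B$ be a set of machines and $W=w(B)$. Suppose that non-negative vectors $v$ arrive online, each with $\|v\|_\infty\le\min_{i\in B}w_i$, and that their sum is at most $W$ in every dimension. They can be assigned to $B$ online and deterministically so that all heights are at most some $\alpha=O(\log d/\log\log d)$.
\end{lemma}
\begin{proof}
Let $a=4+\ln d$, and define $\beta$ by $a^{\beta/2}=d^2e^a$. Then $\beta=O(\log d/\log\log d)$; we take $\alpha=\beta+2$.

Each vector first gets a tentative machine. In dimension $k$, let $w_iy_i(k)$ be the volume tentatively given to $i$, and let $Wz(k)$ be the total volume so far. Put
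\[
\Psi=\sum_{i\in B}\sum_k w_i\,a^{y_i(k)}e^{-a z(k)}.
\]
Suppose the next vector $v$ went to machine $i$ with probability $w_i/W$. Since $a^x\le1+ax$ on $[0,1]$, each $a^{y_i(k)}$ would grow in expectation by a factor of at most $1+a\,v(k)/W\le e^{a\,v(k)/W}$. Hence some choice does not increase $\Psi$, and we make that choice. Thus $\Psi\le dW$ throughout. With $M_i=\max_k y_i(k)$, the bound $z(k)\le1$ gives $\sum_i w_i\,a^{M_i}\le d\,e^aW$.

A vector is really placed on its tentative machine $i$ if $M_i\le\beta$ just after the tentative assignment. Such vectors contribute at most $\beta$ to any height. The other vectors {\em overflow}, but remain counted in $y$. For $M>\beta$ we have $M\le2^M\le a^{M/2}\le a^{M-\beta/2}$. So, in terms of the final values $M_i$, the overflowing vectors have mass at most
\[
\sum_{i:\,M_i>\beta}d\,w_iM_i\;\le\; d\,a^{-\beta/2}\sum_i w_i\,a^{M_i}\;\le\; W.
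\]
Place each overflowing vector on a machine whose height, counting only earlier overflowing vectors, is smallest. By averaging, that height is at most $1$, and the new vector adds at most $1$.
\end{proof}

\noindent
{\bf Algorithm.}
As in the makespan algorithm of \cite{IKPS18}, we form groups of geometrically growing weight and direct each job to the slowest group for which it is small. The speeds need not be altered.

The first {\em block} is $\{1\}$. Each later block is the shortest run of the next machines whose weight is at least the total weight of all earlier blocks. When no such run exists, the remaining machines are left unused. For every level $t$, block $B$ has a bin of capacity $5t\,w(B)$ in each dimension. The {\em $t$-block} of job $j$ is the last block $B$ with $\|p_j\|_\infty\le t\min_{i\in B}w_i$, if there is one.
\begin{itemize}
\setlength{\itemsep}{0pt}
\item Let $t_j$ be the lowest level $t$ such that $j$ has a $t$-block and fits in that block's level-$t$ bin. Put $j$ in this bin.
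\item Choose a machine in the block by running a separate copy of Lemma~\ref{lem:spread} for each bin, on the vectors $p_j/(5t_j)$.
\end{itemize}
As before, $t_j$ exists. By Lemma~\ref{lem:spread},
\begin{equation}
\label{eq:cap}
\text{the jobs of level $t$ on machine $i$ have volume at most $5\alpha\,t\,w_i$ in every dimension.}
\end{equation}

\noindent
{\bf Analysis.}
Lemma~\ref{lem:key} carries over with a loss of $O(d)$.

\begin{lemma}
\label{lem:vkey}
For every level $t$, we have $\mu(\{j:t_j>t\})\le5d\,\mu(\{j:h_j>t\})$.
\end{lemma}
\begin{proof}
Let $H=\{j:h_j>t\}$. A job with no $t$-block has $\|p_j\|_\infty>t\,w_1$, so it lies in $H$. The other jobs are partitioned by their $t$-blocks. Let $S$ be the set of all jobs whose $t$-block is $B$, and suppose that some job of $S$ has level above $t$. It suffices to show that $\mu(S)\le5d\,\mu(S\cap H)$.

Let $F$ consist of all machines strictly before the last machine of the block after $B$, or of all machines if $B$ is the final block. The blocks up to and including $B$ have total weight at most $2w(B)$. By construction, the rest of $F$ weighs less than these blocks do, so $w(F)\le4w(B)$.

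By the definition of a $t$-block, each $j\in S$ has $\|p_j\|_\infty>t\,w_i$ for all $i\notin F$. The optimal schedule thus places $S\setminus H$ on machines of $F$ of height at most $t$. Hence $S\setminus H$ has volume at most $4t\,w(B)$ in every dimension, and $\mu(S\setminus H)\le4d\,t\,w(B)$. On the other hand, some job of $S$ did not fit in the bin, so $S$ has volume above $5t\,w(B)$ in some dimension. Therefore $\mu(S\cap H)>t\,w(B)$, which gives $\mu(S)\le(4d+1)\,\mu(S\cap H)$.
\end{proof}

For makespan, Lemma~\ref{lem:vkey} shows that no job goes above the level $t\in[\opt,2\,\opt)$. By \eqref{eq:cap}, every load is at most $10\alpha\,t<20\alpha\,\opt$. This proves the first part of Theorem~\ref{thm:makespan}.

\section{Vector Scheduling: Minimizing $q$-norms}
\label{sec:vector}

We now prove the first part of Theorem~\ref{thm:vector}. For $q=1$ the fastest machine is again optimal for all jobs, so let $1<q<\infty$.

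\medskip
\noindent
{\bf The case $q\ge\log_2 d$.}
Use the algorithm of Section~\ref{sec:makespan}. By \eqref{eq:cap}, Lemma~\ref{lem:stack} applies to each dimension with $c=5\alpha$. The proof of Lemma~\ref{lem:tail} works for any non-negative numbers in place of the $p_j$, so by Lemma~\ref{lem:vkey} we may apply it to the masses with $K=5d$. Hence
\[
\algo^q\le\sum_k\|\Lambda(k)\|_q^q\le q\sum_j\|p_j\|_1(10\alpha\,t_j)^{q-1}\le5dq\,(20\alpha)^{q-1}\sum_j\|p_j\|_1\,h_j^{q-1}.
\]
If $V_i^*$ and $\Lambda^*$ denote the volumes and loads of the optimal schedule, the last sum equals
\[
\sum_i\|V_i^*\|_1\left(\frac{\|V_i^*\|_\infty}{w_i}\right)^{q-1}\le d\sum_i\max_k\Lambda_i^*(k)^q\le d^2\,\opt^q .
\]
The ratio is thus at most $20\alpha\,(5q\,d^3)^{1/q}$, which is $O(\alpha)$ because $d^{1/q}\le2$.

\medskip
\noindent
{\bf The case $q<\log_2 d$.}
Here, as in \cite{IKPS18}, the greedy algorithm for unrelated machines~\cite{IKKP15} suffices. We include the standard telescoping analysis (see, e.g., \cite{KMS24}). Let $r=\log_2 d$, and assign each job so as to minimize $\Phi(\Lambda):=\sum_k\|\Lambda(k)\|_q^r$. The partial derivatives $r\,\|\Lambda(k)\|_q^{r-q}\Lambda_i(k)^{q-1}$ are non-decreasing in every load. Let $X_j$ and $Y_j$ be the loads due to the first $j$ jobs in the greedy and the optimal schedule, and let $X$ and $Y$ be the final loads. Then
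\[
\Phi(X_j)-\Phi(X_{j-1})\le\Phi(X_{j-1}+Y_j-Y_{j-1})-\Phi(X_{j-1})\le\Phi(X+Y_j)-\Phi(X+Y_{j-1}).
\]
Summing over $j$ gives $2\Phi(X)\le\Phi(X+Y)$. Since $\Phi^{1/r}$ is a norm, it follows that $(2^{1/r}-1)\,\Phi(X)^{1/r}\le\Phi(Y)^{1/r}$. This norm lies between the objective and $d^{1/r}=2$ times the objective. So the ratio is at most $2/(2^{1/r}-1)\le 2r/\ln2=O(\log d)$.

\section{Heterogeneous Machines}
\label{sec:hetero}

It remains to prove the second parts of Theorems~\ref{thm:makespan} and~\ref{thm:vector}. Like \cite{IKPS18}, we simulate the halving adversary for restricted assignment~\cite{ANR95}, with some dimensions that confine the jobs and others that count them. Two confining dimensions are enough, by a device familiar from offline scheduling with low-rank processing times~\cite{BKTW13,MJ20}.

Let $m\ge2$, $d\ge3$, and $q\in[1,\infty]$. Set
\[
L=\big\lfloor\min\{\log_2m,\ \max\{q,\log_2(d-2)\}\}\big\rfloor\ge1,\qquad N=2^L\le m.
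\]
We show that every deterministic algorithm has ratio at least $L/4$, which gives both bounds.

Let $s_i(1)=N^{2i}$ and $s_i(2)=N^{-2i}$. A job {\em for the interval} $[a,b]$ has sizes $N^{2a-1}$ and $N^{-2b-1}$ in these two dimensions. On a machine $i\in[a,b]$, both of its loads are at most $1/N$. On any other machine, one of them is at least $N$.

Every job also has size $1$ in each {\em counting} dimension. If $L\le q$, there is one counting dimension, in which all speeds are $1$. Otherwise $N\le d-2$, and there is a counting dimension for each $i\le N$, in which machine $i$ has speed $1$ and all others have speed $N$. In any remaining dimensions, sizes are $0$ and speeds are $1$.

The adversary starts with $I=[1,N]$ and plays $L$ rounds. In each round it issues $|I|/2$ jobs for $I$. It then replaces $I$ by its left or right half, whichever holds more jobs in the algorithm's schedule. If the algorithm ever places a job outside its interval, then $\algo\ge N\ge L/2$. Otherwise the average number of jobs per machine of $I$ grows by at least $1/2$ in each round. The last machine in $I$ then holds at least $L/2$ jobs, and a counting dimension gives $\algo\ge L/2$.

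Offline, place the jobs of each round on the discarded half, one per machine. There are fewer than $N$ jobs, and no two share a machine. In dimensions $1$ and $2$, the total load is at most $1$. In a counting dimension, the $q$-norm is at most $N^{1/q}\le2$ in the first case, and is at most the total load, which is at most $2$, in the second. Thus $\opt\le2$, and the ratio is at least $L/4$.

\end{document}
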